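\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\T}{{\mathbb T}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Height models and the golden identity]{Height models and the golden identity\\ for graphs on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the Fendley--Krushkal golden identity for cubic graphs on the torus. Up to a common factor, the two invariants in the identity are shown to be a weighted count of independent sets of faces, and the square of that count.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi=\frac{1+\sqrt5}{2}$. Tutte's golden identity \cite{T}, written for the flow polynomial of a planar cubic graph $G$ with $E$ edges, reads
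\begin{equation}\label{tutte}
F_G(\phi+2)=\phi^E\,F_G(\phi+1)^2 .
\end{equation}
Fendley and Krushkal \cite[Theorem 5.1]{FK} extended it to all cubic graphs embedded in the torus $\T$:
\begin{equation}\label{golden}
R_{10}(G)=\phi^E\,R_5(G)^2 .
\end{equation}
Here $R_5$ and $R_{10}$ are sums of evaluations of a topological flow polynomial. Their definitions are recalled in section \ref{poly section}.

The argument in \cite{FK}, the only earlier proof of \eqref{golden} known to us, has three parts. First $R_5$ is identified with a trace in topological quantum field theory (TQFT), where the vanishing of a Jones--Wenzl projector supplies a linear relation. This relation is then used to show that $\phi^ER_5^2$ obeys a contraction-deletion rule. Finally there is an induction, carried out separately for each homological rank of the embedding. It rests on the theorems of Wagner, Dewdney and Negami \cite{W, D, N} on connecting triangulations by diagonal flips.

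The purpose of this paper is to prove \eqref{golden} by computing both sides. We show that
\[
R_5(G)=\phi^{-E}Z(G),\qquad R_{10}(G)=\phi^{-E}Z(G)^2,
\]
where $Z(G)$ is an explicit sum over sets of pairwise non-adjacent faces. The two formulas come from the same calculation, at one edge and at one vertex. It uses no TQFT, no linear relations between graphs, no flips and no induction on the graph, and it does not assume \eqref{tutte}. The topology needed is the Euler characteristic and the description of disjoint simple closed curves on the torus.

Several ideas come from earlier work. Our tool is Pasquier's height model \cite{P1} for the Dynkin diagrams $A_4$ and $D_6$, and Lemma \ref{height lemma} is his evaluation of loops on the torus \cite{P2}. A connection between their invariants and Pasquier's models was announced by Fendley and Krushkal in \cite{FK}. For planar graphs at $\phi+1$, a sum over independent sets of faces is known from the shadow formula of quantum topology, and on the hexagonal lattice it is the critical hard hexagon model; see \cite[Appendix]{FFNWW} and \cite{Fi}. The reason to expect a square at $\phi+2$ is that the even part of the $D_6$ category is a product of two Fibonacci categories (cf.\ \cite{MPS}). This is closely related to the explanation of \eqref{tutte} by level-rank duality in \cite{FK0}. None of these results is assumed below. Our contribution is the direct calculation in section \ref{golden section}, which gives the two formulas above for every embedding.

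Section \ref{height section} introduces the two height models, and section \ref{poly section} expresses $R_5$ and $R_{10}$ in terms of them. For completeness, subsection \ref{trace subsection} also recovers the trace formula of \cite{FK}; it is not used elsewhere. The golden identity is proved in section \ref{golden section}.

\section{Background on height models}\label{height section}

Let $N\subset\T$ be a compact subsurface, possibly empty or disconnected. The curves of $\partial N$ cut $\T$ into \emph{regions}. Those contained in $N$ are called \emph{black}, and the others \emph{white}. Throughout the paper $0^0=1$.

\begin{defi}
A function $z$ of such subsurfaces is a \emph{loop evaluation} with parameters $(Y;\lambda_1,\dots,\lambda_l;\tau)$, where $Y\neq0$, if the following hold.
\begin{enumerate}
\item Let $D$ be a region which is a disk. Then $z(N)=z(N\smallsetminus D)$ if $D$ is black, and $z(N)=Y\,z(N\cup D)$ if $D$ is white.
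\item If $N$ consists of $k\geq0$ disjoint essential annuli, then $z(N)=\sum_j\lambda_j^k$.
\item $z(\T)=\tau$.
\end{enumerate}
\end{defi}

\emph{A loop evaluation is determined by its parameters.} Indeed, if $\partial N$ contains a contractible curve, then an innermost one bounds a disk region, and (1) removes that curve. If it contains none, then the curves of $\partial N$ are parallel, and (2) or (3) applies.

Fix $m\in\{1,2\}$. A \emph{color} is a subset $a\subset\{1,\dots,m\}$. A color $a$ and a \emph{sign} $x\in\{+,-\}$ are \emph{compatible}, written $a\sim x$, if $a=\emptyset$ or $x$ is the sign of $(-1)^{|a|}$. The compatibility graphs for $m=1$ and $m=2$ are $A_4$ and $D_6$:
\[
\xymatrix@R=0pt@C=10pt{
 & & & & & & & & & \{1\}\\
(+)\ar@{-}[r] & \emptyset\ar@{-}[r] & (-)\ar@{-}[r] & \{1\} & \quad &
\{1,2\}\ar@{-}[r] & (+)\ar@{-}[r] & \emptyset\ar@{-}[r] & (-)\ar@{-}[ur]\ar@{-}[dr] & \\
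 & & & & & & & & & \{2\}
}
\]
Introduce the weights
\[
\mu(a)=\phi^{-|a|},\qquad \mu(-)=\phi^{-1},\qquad \mu(+)=\phi^{-2}.
\]
A non-empty color is compatible with exactly one sign, and has the same weight as that sign. Using $\phi^2=\phi+1$ we get
\begin{equation}\label{eigen}
\sum_{x:\,a\sim x}\mu(x)=\mu(a),\qquad \sum_{a:\,a\sim x}\mu(a)=(\phi+m)\,\mu(x).
\end{equation}
(The second sum is $1+m\phi^{-1}$ for $x=-$, and $1+(m-1)\phi^{-2}$ for $x=+$.)

A \emph{labeling} $h$ for $N$ gives a sign to each black region and a color to each white region, so that the two labels along each curve of $\partial N$ are compatible. With $\chi$ denoting the Euler characteristic, set
\begin{equation}\label{z def}
z_m(N):=\sum_h\ \prod_{\text{regions }S}\mu(h(S))^{\chi(S)}.
\end{equation}

\begin{lemma}\label{height lemma}
The functions $z_1$ and $z_2$ are loop evaluations, with respective parameters
\[
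(\phi+1;\ \phi^2,\ \phi^{-2};\ 2)\qquad\text{and}\qquad(\phi+2;\ 1+\phi^2,\ 1+\phi^{-2},\ 0,\ 0;\ 2).
\]
\end{lemma}

\begin{proof}
Let $D$ be a disk region, and $S$ the region on the other side of $\partial D$. By \eqref{eigen}, summing over the label of $D$ gives $\mu(h(S))$ if $D$ is black, and $(\phi+m)\mu(h(S))$ if $D$ is white. Since $\chi(S\cup D)=\chi(S)+1$, this proves (1).

In (2) and (3) every region has $\chi=0$, so $z_m$ counts labelings. There are two labelings for $N=\T$. For $k\geq0$ annuli there are $\tr\,(MM^t)^k$, where $M$ is the $2^m\times2$ matrix of the relation $\sim$. The matrix $M^tM=\left(\begin{smallmatrix}m&1\\1&m+1\end{smallmatrix}\right)$ has eigenvalues $m-1+\phi^{\pm2}$. The eigenvalues of $MM^t$ are these two, together with $2^m-2$ zeros.
\end{proof}

\section{Loop evaluations and a graph polynomial}\label{poly section}

\subsection{The invariants $R_5$ and $R_{10}$}
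Graphs are finite, and may be disconnected and have loops and multiple edges. Their embeddings in $\T$ need not be cellular.

For a graph $H\subset\T$ with $b_0(H)$ components, let ${\rm n}(H)=b_0(H)-\chi(H)$ be its nullity. The \emph{rank} of $H$ is the rank of the image of $H_1(H)\to H_1(\T)$. Put ${\rm s}(H)=1$ if $H$ has rank $2$, and ${\rm s}(H)=0$ otherwise. If $H$ has rank $1$, let $\bar{\rm c}(H)$ be the number of its components of rank $1$; otherwise put $\bar{\rm c}(H)=0$. The topological flow polynomial of \cite{FK} is
\[
P_G(Y,W,A):=\sum_{H\subset G}(-1)^{|G\smallsetminus H|}\,Y^{{\rm n}(H)}\,W^{\bar{\rm c}(H)}A^{{\rm s}(H)}.
\]
Here $H$ runs over the spanning subgraphs of $G$, and $|G\smallsetminus H|$ is the number of edges not in $H$. The invariants in \eqref{golden} are
\begin{align*}
R_5(G)&:=P_G(\phi^2,1,\phi^{-2})+P_G(\phi^2,\phi^{-4},\phi^{-2}),\\
R_{10}(G)&:=P_G\bigl(Y,1,\tfrac1{2Y}\bigr)+P_G\bigl(Y,\tfrac{1+\phi^{-2}}{Y},\tfrac1{2Y}\bigr)+2P_G\bigl(Y,0,\tfrac1{2Y}\bigr),
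\end{align*}
where $Y=\phi+2=1+\phi^2$ in the second line. Write $N_H$ for a regular neighborhood of $H$ in $\T$.

\begin{lemma}\label{poly lemma}
Let $z$ be a loop evaluation with parameters $(Y;\lambda_1,\dots,\lambda_l;\tau)$. For every graph $G\subset\T$,
\[
\sum_{H\subset G}(-1)^{|G\smallsetminus H|}\,z(N_H)=\sum_{j=1}^lP_G\Bigl(Y,\frac{\lambda_j}{Y},\frac{\tau}{lY}\Bigr).
\]
\end{lemma}

\begin{proof}
The definitions of ${\rm n}$, $\bar{\rm c}$ and ${\rm s}$ apply verbatim to subsurfaces, and give the same values for $N_H$ as for $H$. It therefore suffices to check that
\[
N\longmapsto Y^{{\rm n}(N)}\Bigl(\frac{\tau}{lY}\Bigr)^{{\rm s}(N)}\sum_{j=1}^l\Bigl(\frac{\lambda_j}{Y}\Bigr)^{\bar{\rm c}(N)}
\]
is a loop evaluation with the same parameters as $z$. Deleting a black disk preserves ${\rm n}$, filling in a white disk lowers ${\rm n}$ by one, and neither operation changes $\bar{\rm c}$ or ${\rm s}$. This gives (1). The triple $({\rm n},\bar{\rm c},{\rm s})$ is $(k,k,0)$ for $k$ essential annuli and $(1,0,1)$ for $\T$, which gives (2) and (3).
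\end{proof}

For the parameters of Lemma \ref{height lemma}, the right side in Lemma \ref{poly lemma} is the definition of $R_5$ or $R_{10}$. Hence
\begin{equation}\label{R height}
R_{5m}(G)=\sum_{H\subset G}(-1)^{|G\smallsetminus H|}\,z_m(N_H),\qquad m=1,2.
\end{equation}

\subsection{The TQFT trace}\label{trace subsection}
This subsection is not needed for the golden identity. It records the argument of \cite[Theorems 4.2, 4.4]{FK}, with Lemma \ref{poly lemma} replacing the division into cases by rank.

Let $r\geq3$ be odd and $d=2\cos(\pi/r)$. The ${\rm SO}(3)$ trace evaluation of a graph $G\subset\T$ is defined by placing the second Jones--Wenzl projector on each edge, multiplying by $d^{-\chi(G)}$, and taking the trace of the resulting combination of curve operators. With the projectors expanded, this definition is
\[
\tr_r(G)=\sum_{H\subset G}(-1)^{|G\smallsetminus H|}\,d^{-\chi(H)}\,\tr_r(\partial N_H).
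\]
We use two standard properties of curve operators \cite{BHMV, KL}. Erasing a contractible curve gives a factor $d$. The trace of $2k\geq0$ parallel essential curves, of any slope, is $\sum_j\lambda_j^k$, where $\lambda_j=4\cos^2((j+1)\pi/r)$ and $j$ runs over the even integers with $0\leq j\leq r-2$.

\begin{theorem}
For every graph $G\subset\T$, $\ \tr_r(G)=\sum_jP_G(d^2,\lambda_j/d^2,d^{-2})$. In particular, $\tr_5(G)=R_5(G)$.
\end{theorem}

\begin{proof}
By the two properties, $N\mapsto d^{-\chi(N)}\tr_r(\partial N)$ is a loop evaluation with $Y=d^2$, the given $\lambda_j$, and $\tau=l=(r-1)/2$. Apply Lemma \ref{poly lemma}.
\end{proof}

{\bf Remark.} With $\theta=(j+1)\pi/r$ one has $\lambda_j-1=\sin3\theta/\sin\theta$. The formula for general $r$ in the arXiv version of \cite{FK} has the misprint $\sin2\theta$ in the numerator. The two expressions agree when $r=5$.

\section{Independent sets and the golden identity}\label{golden section}

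Let $G\subset\T$ be a cubic graph. Following \cite{FK}, some components may be circles, and these are not counted in the number of edges $E$. Thus $G$ has $2E/3$ trivalent vertices. In sums over subgraphs, a circle is treated as a loop attached to one $2$-valent vertex.

The \emph{faces} of $G$ are the white regions for $N_G$; they need not be disks. The sectors between consecutive half-edges at a vertex are its \emph{corners}. Let $\ell(f)$ be the number of corners of the face $f$ at trivalent vertices. A set $I$ of faces is \emph{independent} if no edge or circle has a face of $I$ on both of its sides. In particular, a face which borders itself lies in no independent set. Define
\[
Z(G):=\sum_{I\text{ independent}}\ \prod_{f\in I}\zeta_f,\qquad \zeta_f:=(-\phi)^{\ell(f)}\,\phi^{-\chi(f)}.
\]
For example, the theta graph embedded with a single face has $Z=1$. For $k$ parallel essential circles every $\zeta_f$ equals $1$, and $Z$ is the Lucas number $\phi^k+(-\phi)^{-k}$. The Heawood graph, with its seven mutually adjacent hexagons, has $Z=1+7\phi^5$.

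\begin{theorem}\label{main}
For every cubic graph $G\subset\T$,
\begin{equation}\label{main eq}
R_{5m}(G)=\phi^{-E}\,Z(G)^m,\qquad m=1,2.
\end{equation}
Consequently $R_{10}(G)=\phi^E\,R_5(G)^2$.
\end{theorem}

\begin{proof}
We evaluate \eqref{R height} by summing first over subgraphs, then over signs, and last over colors.

\smallskip
\emph{The sum over subgraphs.} Build $N_G$ from a disk for each vertex and a band for each edge. The black regions for $N_H$ consist of the vertex disks, joined by the bands of the edges in $H$. The white regions consist of the faces, joined by the remaining bands. Each band contributes $-1$ to the Euler characteristic of its region.

A \emph{state} assigns a sign $x_v$ to each vertex and a color $a_f$ to each face, compatibly at every corner. Every corner lies on a curve of $\partial N_H$, and every such curve passes through a corner. So a labeling for $N_H$ is the same thing as a state in which each edge of $H$ has equal signs at its ends, and each other edge has equal colors on its sides. Given a state and an edge $e$, with signs $x,y$ at its ends and colors $a,b$ on its sides, put
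\[
K_e:=\frac{\delta_{xy}}{\mu(x)}-\frac{\delta_{ab}}{\mu(a)}.
\]
Then \eqref{z def} and \eqref{R height} give
\begin{equation}\label{state sum}
R_{5m}(G)=\sum_{\text{states}}\ \prod_f\mu(a_f)^{\chi(f)}\ \prod_v\mu(x_v)\ \prod_eK_e .
\end{equation}
Indeed, on expanding the last product, the summand of $H$ in \eqref{R height} is obtained by taking the first term of $K_e$ for $e\in H$ and the second for $e\notin H$.

\smallskip
\emph{The sum over signs.} We claim that $K_e=0$ if $a\cap b\neq\emptyset$, and that for disjoint $a,b$ it splits between the two ends of $e$:
\begin{equation}\label{split}
K_e=u_{ab}(x)\,u_{ab}(y),
\end{equation}
where
\[
u_{\emptyset\emptyset}(+)=\phi^{1/2},\qquad u_{\emptyset\emptyset}(-)=-\phi^{-1/2},\qquad u_{ab}(x)=\mu(x)^{-1/2}\ \text{ for }a\neq b.
\]
If $a=b=\emptyset$, the values of $K_e$ for the signs $++$, $--$, $+-$ are $\phi^2-1=\phi$, $\phi-1=\phi^{-1}$ and $-1$, as required. Otherwise we may assume $a\neq\emptyset$. Both signs are compatible with both colors, so $x=y$ and $\mu(x)=\mu(a)$. Thus $K_e=(1-\delta_{ab})/\mu(x)$. Two intersecting colors compatible with the same sign are equal, and the claim follows.

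It remains to consider \emph{proper} colorings of the faces, those in which the two sides of every edge have disjoint colors. Fix one. By \eqref{split}, the sum over signs in \eqref{state sum} is a product over the vertices. A trivalent vertex with colors $a,b,c$ at its corners contributes
\[
w(a,b,c)=\sum_{x:\ a,b,c\,\sim\, x}\mu(x)\,u_{ab}(x)\,u_{bc}(x)\,u_{ca}(x).
\]
The three colors are pairwise disjoint, so up to order there are four cases:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
a,\ b,\ c & x & w(a,b,c)\\ \hline
\emptyset,\ \emptyset,\ \emptyset & +,\,- & \phi^{-2}\phi^{3/2}-\phi^{-1}\phi^{-3/2}=\phi^{-3/2}\\
\{i\},\ \emptyset,\ \emptyset & - & u_{\emptyset\emptyset}(-)=-\phi^{-1/2}\\
\{1,2\},\ \emptyset,\ \emptyset & + & u_{\emptyset\emptyset}(+)=\phi^{1/2}\\
\{1\},\ \{2\},\ \emptyset & - & \mu(-)^{-1/2}=\phi^{1/2}
\end{array}
\]
In every case
\begin{equation}\label{vertex}
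w(a,b,c)=\phi^{-3/2}\,(-\phi)^{|a|+|b|+|c|}.
\end{equation}
The vertex on a circle contributes $\sum_{x:\,a,b\sim x}\mu(x)u_{ab}(x)^2=1$. Indeed, this sum is $\phi^{-1}+\phi^{-2}$ when $a=b=\emptyset$, and otherwise it has a single term, equal to $1$.

\smallskip
\emph{The sum over colors.} Multiply \eqref{vertex} over the $2E/3$ trivalent vertices, and include the factors $\mu(a_f)^{\chi(f)}=\phi^{-|a_f|\chi(f)}$. Then \eqref{state sum} becomes
\[
R_{5m}(G)=\phi^{-E}\sum_{\text{proper colorings}}\ \prod_f\zeta_f^{\,|a_f|}.
\]
A coloring is specified by the $m$ sets $I_i=\{f: i\in a_f\}$, and it is proper exactly when each $I_i$ is independent. Its weight is $\prod_{i=1}^m\prod_{f\in I_i}\zeta_f$. The sum is therefore $Z(G)^m$.
\end{proof}

{\bf Remark.} If $G$ lies in a disk in $\T$, then $P_G(Y,W,A)=F_G(Y)$, so $R_{5m}(G)=2^mF_G(\phi+m)$. Thus Theorem \ref{main} contains Tutte's identity \eqref{tutte}.

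\smallskip
{\bf Remark.} The torus was used only to establish \eqref{R height}. On any closed surface one may take \eqref{z def} and \eqref{R height} as the definition of $R_5$ and $R_{10}$, and then Theorem \ref{main} holds with the same proof. This gives a golden identity in every genus, of the kind anticipated in \cite{FK}. We do not identify these invariants with TQFT traces in genus greater than one.

\end{document}
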